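\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ab}{\bar a}
\newcommand{\bb}{\bar b}
\newcommand{\ps}{\mathsf{s}}
\newcommand{\ph}{\mathsf{h}}
\newcommand{\pj}{\mathsf{j}}

\title{Linear power corrections to the transverse-momentum spectrum and the azimuthal asymmetries in quarkonium-pair production at the LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Data on quarkonium pairs are compared with evolved gluon TMDs up to a pair transverse momentum $q_T$ of half the pair mass $M$, although the TMD predictions hold only at leading power in $q_T/M$. We derive the first power correction to the spectrum and to every even azimuthal harmonic, at order $\alpha_s^5$ in the color-singlet model and for arbitrary mass and polar angle. It is linear in $q_T/M$ and comes from a color-octet heavy-quark pair which becomes a singlet by radiating a soft gluon. At large mass it dominates the $\cos2\phi$ asymmetry, while its $\cos4\phi$ component is five times smaller. Near threshold it mainly changes the spectrum from which the unpolarized gluon TMD is fitted. It also produces a $\cos6\phi$ modulation, which is absent at leading power.
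\end{abstract}

\section{Introduction}

Two transverse-momentum dependent distributions (TMDs) describe gluons in an unpolarized proton at leading twist: $f_1^g$ for unpolarized gluons and $h_1^{\perp g}$ for linearly polarized ones~\cite{MR}. Lansberg, Pisano, Scarpa and Schlegel proposed to measure both with $J/\psi$ or $\Upsilon$ pairs~\cite{LPSS}. Scarpa et al.~\cite{Scarpa} added TMD evolution at next-to-leading logarithmic accuracy. They found $\cos2\phi$ and $\cos4\phi$ asymmetries which grow with the pair transverse momentum (TM) $q_T$ and reach 5\%--10\% for $q_T<M/2$, where $M$ is the pair mass. The rapidity dependence and the uncertainties were studied further in~\cite{NLL}. LHCb has since measured the spectrum and both asymmetries~\cite{LHCb}, and the spectrum has been fitted at next-to-next-to-leading logarithmic accuracy~\cite{NNLL}.

These TMD predictions neglect all powers of $q_T/M$. Yet the asymmetries are largest at the upper end of the $q_T$ range, where this approximation is least secure. The missing piece is the $Y$-term which matches TMD onto collinear factorization. In~\cite{Scarpa} it was expected to bring the asymmetries back toward zero. Fixed-order calculations at $\alpha_s^5$ exist in numerical form~\cite{NLO}, but to our knowledge the small-$q_T$ behavior of the $Y$-term has not been derived.

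For Higgs or Drell--Yan production without fiducial cuts, the corrections to the spectrum start at $q_T^2/M^2$~\cite{Ebert,COR}. A quarkonium is colorless too, but its constituents are not. Related effects are known. Soft radiation from colored final states gives azimuthal harmonics at leading power~\cite{CGS,Hatta}, and massive emitters give linear power corrections~\cite{BGT}. The conversion of an octet pair into a singlet by soft emission underlies the TMD soft transition functions of~\cite{CFH,CV}. We need a different object, the \emph{interference} of this conversion with initial-state radiation in the singlet channel.

In this article we show that this interference is the complete linear term of $Y$ for all even harmonics, and we compute it in closed form. We first state the result. We then derive it from the subleading soft-gluon theorem, and finally discuss its consequences for $J/\psi$ and $\Upsilon$ pairs.

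\section{$\Q$-pair production within and beyond TMD factorization}

\subsection{The TMD cross-section and its matching}

Let $\theta,\phi$ be the Collins--Soper angles of one quarkonium $\Q$, of mass $M_\Q$, and $y_{\Q\Q}$ the pair rapidity. We write $\dd\sigma$ for $\dd\sigma/(\dd M\,\dd y_{\Q\Q}\,\dd^2q_T\,\dd\Omega)$. At leading power~\cite{LPSS,Scarpa},
\begin{align}
\dd\sigma_{\rm TMD}=\mathcal K\Big\{&F_1\,\mathcal C[f_1^gf_1^g]+F_2\,\mathcal C[w_2h_1^{\perp g}h_1^{\perp g}]
+F_3\big(\mathcal C[w_3f_1^gh_1^{\perp g}]+\mathcal C[w_3'h_1^{\perp g}f_1^g]\big)\cos2\phi\nonumber\\
&+F_4\,\mathcal C[w_4h_1^{\perp g}h_1^{\perp g}]\cos4\phi\Big\},\label{TMD}
\end{align}
with a kinematic factor $\mathcal K$, hard coefficients $F_i$ and evolved convolutions $\mathcal C$. The Born cross-section is $\sigma_B\,\delta^2(\boldsymbol q_T)$, where $\sigma_B=\mathcal KF_1\,g(x_1)g(x_2)$ and $x_{1,2}=Me^{\pm y_{\Q\Q}}/\sqrt s$.

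The matched cross-section is $\dd\sigma_{\rm TMD}+\dd\sigma_Y$. Here $\dd\sigma_Y$ is the fixed-order result minus its leading-power part, which is the expansion of Eq.~\eqref{TMD}~\cite{CSS,CG}. For $q_T>0$ it starts at $\alpha_s^5$, with the tree-level $2\to3$ processes.

We keep only the part which is even under $\phi\to\phi+\pi$. For identical quarkonia the odd part cancels in any bin of $|\cos\theta|$. As in~\cite{Scarpa}, we use the color-singlet model at lowest order in the quark velocity, neglect the $q\bar q$ luminosity and impose no cuts on the individual quarkonia. The parton densities are taken to be smooth.

\subsection{The leading term of $Y$}

We use the variables
\begin{equation}
\alpha=\frac{2M_\Q}{M},\quad w=\sqrt{1-\alpha^2}\cos\theta,\quad \kappa=\sqrt{1-\alpha^2}\sin\theta,\quad w_\pm=1\pm w,\quad Z=w_+w_-=\alpha^2+\kappa^2 .
\end{equation}
At Born level each quarkonium has transverse mass $M_T=M\sqrt Z/2$ and transverse velocity $\beta_T=\kappa/\sqrt Z$. Our result is that, at fixed $\alpha$ and $\theta$,
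\begin{align}
\dd\sigma_Y^{\rm even}&=\sigma_B\,\frac{\alpha_sC_A}{\pi^2q_T^2}\left[\frac{q_T}{M}\sum_{n=0,2,4,\dots}C_n\cos n\phi+\mathcal O\!\left(\frac{q_T^2}{M^2}\ln\frac{M}{q_T}\right)\right],\label{main}\\
\sum_nC_n\cos n\phi&=-\frac{4\pi}{\sqrt Z}\left[\rho\,D(\phi)+\frac{\rho'}{D(\phi)}\right],\qquad D(\phi)=\sqrt{1-\beta_T^2\cos^2\phi}.\label{shape}
\end{align}
All harmonics are thus fixed by two functions of $\alpha$ and $\theta$, which do not involve the parton densities:
\begin{equation}
\rho+\rho'=\frac{\langle A|B_K\rangle}{\langle A|A\rangle},\qquad
\rho'=-\frac{\alpha}{\kappa}\,\frac{\langle A|B_G\rangle}{\langle A|A\rangle}.\label{rho}
\end{equation}
The bracket denotes the sum over all spins. $A$ is the Born amplitude. $B_K$ and $B_G$ are amplitudes for a quarkonium plus an octet pair in a $^3P_J$ or a $^1S_0$ state. All three are given in Sec.~\ref{amps}.

\section{Soft-expansion formalism}

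\subsection{Origin of the linear term}

Consider $gg\to\Q\Q g$ with incoming momenta $k_{1,2}$ and radiated momentum $k$. In the frame where $y_{\Q\Q}=0$ we have $k^\pm=k^0\pm k^z=q_Te^{\pm y}$. The incoming momentum fractions are fixed to $(\sqrt{M^2+q_T^2}+k^\pm)e^{\pm y_{\Q\Q}}/\sqrt s$, so one integral remains:
\begin{equation}
\dd\sigma^{\rm even}=\sigma_B\frac{\alpha_sC_A}{\pi^2q_T^2}\int\dd y\,H(k^+,k^-).\label{H}
\end{equation}
$H$ is the even part of the product of $q_T^2$, the gluon densities, the flux and the squared amplitude. The eikonal limit gives $H(0,0)=1$. Since $H$ vanishes once $k^+$ or $k^-$ exceeds some $\Lambda$, we integrate over $|y|<\ln(\Lambda/q_T)$.

The only denominators which can vanish are $k_{1,2}\cdot k$ and the products of $k$ with the quarkonium momenta. The latter vanish only at $k=0$. As $k^-\to0$ at fixed $k^+>0$, collinear factorization makes $q_T^2$ times the squared amplitude finite, and it is a smooth function of $\sqrt{k^-}$ and $\phi$. It is invariant under $(\sqrt{k^-},\phi)\to(-\sqrt{k^-},\phi+\pi)$, which leaves $k$ unchanged. Its even part is therefore smooth in $k^-$ itself. The same holds with $k^+\leftrightarrow k^-$.

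Near the origin $H$ is smooth in the overall scale of $k^\pm$ and in their ratio. Hence $H=1+H_1+H_2$, where $H_1$ is homogeneous of degree one and $H_2$ has bounded second derivatives. Define
\begin{equation}
r=H(k^+,k^-)-H(k^+,0)-H(0,k^-)+1,\qquad r_1=H_1(k^+,k^-)-H_1(k^+,0)-H_1(0,k^-).
\end{equation}
The integral of $H-r$ consists of a logarithm of $q_T$, a constant and terms of order $q_T^2$. The first two are the leading-power result. The difference $r-r_1$ is the double integral of $\partial_+\partial_-H_2$, so it is $\mathcal O(k^+k^-)=\mathcal O(q_T^2)$ uniformly in $y$. Finally, $r_1$ vanishes on both axes and so falls like $q_Te^{-|y|}$. It follows that
\begin{equation}
\dd\sigma_Y^{\rm even}=\sigma_B\frac{\alpha_sC_A}{\pi^2q_T^2}\left[\int_{-\infty}^\infty\dd y\,r_1+\mathcal O\!\left(\frac{q_T^2}{M^2}\ln\frac M{q_T}\right)\right].\label{lemma}
\end{equation}
Only the next-to-soft term matters, and any part of it which is linear in $k^\pm$ drops out.

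The same argument disposes of the $qg$ channel. A soft light quark has poles only at $k_{1,2}\cdot k=0$. The squares of these poles give terms linear in $k^\pm$, and their interference is odd in $\boldsymbol k_T$. Thus $r_1=0$ there.

\subsection{Soft emission from a singlet pair}

We use the tree-level subleading soft theorem for gluons and massless or massive quarks~\cite{LBK,soft}. With all particles outgoing, and up to $\mathcal O(k)$,
\begin{equation}
|\mathcal M_{n+1}\rangle=g_s\sum_i\boldsymbol T_i\left[\frac{\epsilon^*\!\cdot p_i}{p_i\cdot k}+\delta_i\!\left(\frac{k^\mu\epsilon^{*\nu}-\epsilon^{*\mu}k^\nu}{p_i\cdot k}\right)\right]|\mathcal M_n\rangle .\label{LBK}
\end{equation}
Here $\boldsymbol T_i$ is the color charge. The operator $\delta_i(\omega)$ applies the Lorentz transformation $\delta v^\mu=\omega^{\mu\nu}v_\nu$ to the momentum and wave function of particle $i$ alone.

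Let the quark $a$ and the antiquark $\bb$, both of momentum $p$, form the first quarkonium. On the singlet final state $\boldsymbol T_{\bb}=-\boldsymbol T_a$. Their eikonal terms cancel, but their second terms leave $\boldsymbol T_a(\delta_a-\delta_{\bb})$, which acts on the octet component of the pair. These are the chromoelectric and chromomagnetic dipole transitions. The surviving eikonal current is $\boldsymbol T_1\mathcal E^\mu$, with
\begin{equation}
\mathcal E^\mu=\frac{k_1^\mu}{k_1\cdot k}-\frac{k_2^\mu}{k_2\cdot k}=\frac2{q_T}(\sinh y,0,0,\cosh y),\qquad-\mathcal E^2=\frac4{q_T^2}.
\end{equation}
In the interference with this current, the polarization sum turns the argument of $\delta_i$ into
\begin{equation}
\omega_i^{\mu\nu}=\frac{\mathcal E^\mu k^\nu-k^\mu\mathcal E^\nu}{p_i\cdot k}.
\end{equation}
For an incoming gluon, each component of $q_T^2\,\omega_i$ is either proportional to $k^\pm$ or odd in $\boldsymbol k_T$. The first-order variation of the densities, the flux and the Born kinematics is linear in $k$. None of these terms contributes to $r_1$.

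It remains to evaluate the final-state terms. With the second pair projected on a singlet, the color matrix of the first pair is
\begin{equation}
T^{c_1}T^{c_2}\,O_{12}+T^{c_2}T^{c_1}\,O_{21}+\tfrac12\delta^{c_1c_2}\,\mathbf 1\,O_0 .
\end{equation}
Its trace is $\frac12\delta^{c_1c_2}A$, with $A=O_{12}+O_{21}+NO_0$ and $N=C_A=3$. The operator $\boldsymbol T_1\cdot\boldsymbol T_a$ replaces $T^{c_1}$ by $[T^{c_1},T^e]$ and multiplies by $T^e$ from the left. Contracting with the singlet then replaces $A$ by $-\frac N2(O_{12}-O_{21})$. For a Lorentz generator $X$ we therefore define
\begin{equation}
B_X=\big[\delta_a(X)-\delta_{\bb}(X)\big](O_{12}-O_{21}),\qquad\rho_X=\frac{{\rm Re}\langle A|B_X\rangle}{\langle A|A\rangle}.
\end{equation}
Relative to the eikonal factor $4C_A/q_T^2$, the first quarkonium contributes $-q_T^2\rho_{\omega_a}/4$.

Now boost along the beam until this quarkonium has zero rapidity, and let it move along $x$. Up to a shift of $\phi$ by $\pi$, which does not affect the even part,
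\begin{equation}
p\cdot k=\tfrac12M_Tq_T(\cosh y-\beta_T\cos\phi),\qquad
\omega_a=\frac{2}{p\cdot k}\big[K+J\cosh y\cos\phi\big]+\dots
\end{equation}
Here $K$ is the boost along $z$, and $J$ is the rotation $\delta v^x=v^z$, $\delta v^z=-v^x$. The omitted terms are proportional to $\sin\phi$ or to $\sinh y\cos\phi$. The first kind vanishes in the spin sum, by reflection in the scattering plane. The even part of the second kind is integrable and odd in $y$, so it integrates to zero. What is left gives
\begin{equation}
-\frac{q_T}{M_T}\int_{-\infty}^{\infty}\dd y\,\frac{\cosh y}{\sinh^2y+D^2}\,\big(\rho_K+\rho_J\beta_T\cos^2\phi\big)
=-\frac{\pi q_T}{M_T}\,\frac{\rho_K+\rho_J\beta_T\cos^2\phi}{D}.\label{one}
\end{equation}
The integrand vanishes on both axes $k^\pm=0$, so no subtraction is needed.

It is convenient to trade $J$ for the generator $G$ which leaves $p$ fixed and only rotates the spin. It is defined by $J=-\beta_TK-(\alpha/\sqrt Z)G$. Equation~\eqref{one} becomes
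\begin{equation}
-\frac{\pi q_T}{M_T}\left[\rho_KD-\frac\alpha\kappa\,\rho_G\Big(\frac1D-D\Big)\right].
\end{equation}
Exchanging the beams reverses $K$, $G$ and $O_{12}-O_{21}$, so $\rho_K$ and $\rho_G$ are even in $\cos\theta$. The second quarkonium therefore contributes the same amount. Together with Eq.~\eqref{lemma}, this establishes Eqs.~\eqref{main}--\eqref{rho}.

\subsection{The hard amplitudes}\label{amps}

By parity it suffices to consider one gluon state with $J_z=2$ and one with $J_z=0$. Each amplitude is a real $3\times3$ matrix, whose rows and columns label the polarizations $(z,L,\perp)$ of the two quarkonia. In the frame where a quarkonium has zero rapidity, these point along the beam, along its motion and normal to the scattering plane. Then $\langle A|B\rangle={\rm Tr}\,A^{(2)T}B^{(2)}+{\rm Tr}\,A^{(0)T}B^{(0)}$. The matrices are derived in Appendix~\ref{app}, and we drop a common factor.

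Introduce the vectors
\begin{gather}
\xi=(0,\sqrt Z,-\alpha),\quad \zeta=\Big(\frac{w\kappa}{\sqrt Z},\frac{-\alpha}{\sqrt Z},1\Big),\quad
\tau_\pm=\Big(\frac{\pm\kappa}{\sqrt Z},\frac{-\alpha}{\sqrt Z},1\Big),\quad
\chi=\sum_\pm\Big(\frac74-\frac{w_\pm}{2w_\mp^2}\Big)\tau_\pm,
\end{gather}
the unit vectors $e_z=(1,0,0)$ and $e_\perp=(0,0,1)$, and the scalars
\begin{equation}
\gamma=\frac{15}4-\frac{3+5w^2}{2Z^2},\quad c_+=\frac94+\frac{1+3w^2}{2Z^2},\quad c_-=-\frac{w(3+w^2)}{2Z^2},\quad c_0=\frac9{4Z}-\frac1{Z^2}.
\end{equation}
With $\Gamma=2\,\zeta\otimes\zeta+\kappa^2\,{\rm diag}(1,1,-1)$, the $J_z=2$ amplitudes are
\begin{align}
A^{(2)}&=-\frac{\alpha^2(1+w^2)}{Z^2}\,\Gamma+\frac{4(4-9w^2)}Z\,\xi\otimes\xi+18w\sum_\pm(\pm w_\pm)\,\tau_\pm\otimes\tau_\pm,\nonumber\\
B_K^{(2)}&=\alpha^2\gamma\,\Gamma+\frac{4(1-6w^2)}Z\,\xi\otimes\xi-2\sum_\pm w_\pm(2\mp7w)\,\tau_\pm\otimes\tau_\pm+\alpha\,\xi\otimes\chi,\label{J2}\\
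B_G^{(2)}&=\alpha\kappa\;e_\perp\otimes\chi .\nonumber
\end{align}
For $J_z=0$,
\begin{align}
A^{(0)}&=-\frac{18\alpha w}Z\,\Gamma_1-\frac{\alpha^2(1+w^2)}{Z^2}\,\Gamma_2,\qquad
B_K^{(0)}=\alpha^2\gamma\,\Gamma_2-\frac{26\alpha w}Z\,\Gamma_1+\Gamma_3,\nonumber\\
B_G^{(0)}&=\alpha\,e_\perp\otimes\left[\frac{3+w^2}{Z^2}\Big(-\sqrt Z,\frac{\alpha\kappa w}{\sqrt Z},\kappa\Big)+\frac{2\alpha^2(c_+-4)}{\sqrt Z}\,e_z\right],\label{J0}
\end{align}
where
\begin{gather}
\Gamma_1=\begin{pmatrix}\alpha w&\kappa&0\\ \kappa&-\alpha w&-\sqrt Z\\0&\sqrt Z&\alpha w\end{pmatrix},\qquad
\Gamma_2=\begin{pmatrix}2-\frac{\alpha^2(1+w^2)}Z&-\frac{2\alpha\kappa w}Z&-\frac{2\kappa}{\sqrt Z}\\[3pt]
-\frac{2\alpha\kappa w}Z&\frac{\alpha^2(1+w^2)}Z&\frac{2\alpha w}{\sqrt Z}\\[3pt]
\frac{2\kappa}{\sqrt Z}&-\frac{2\alpha w}{\sqrt Z}&\alpha^2-2\end{pmatrix},\nonumber\\
\Gamma_3=\begin{pmatrix}\frac{16\alpha^2w^2}Z&\frac{16\alpha\kappa w}Z&0\\[3pt]
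\frac{16\alpha\kappa w}Z+2\alpha\kappa c_-&8+\alpha^2\big(8-\frac{16}Z+2c_+\big)&-4\alpha w\sqrt Zc_0\\[3pt]
\frac{2\alpha^2\kappa(c_+-4)}{\sqrt Z}&\frac{\alpha(4wZc_0-2\kappa^2c_-)}{\sqrt Z}&2\alpha^2\big[(1+w^2)c_0-4\big]\end{pmatrix}.
\end{gather}

\subsection{Checks}

The Born amplitude is known~\cite{Qiao}, which tests the Feynman rules used for all three amplitudes. At $\cos\theta=0$ we find
\begin{equation}
\langle A|A\rangle=f\equiv256+480\alpha^2+83\alpha^4-38\alpha^6+6\alpha^8 ,
\end{equation}
which is the polynomial $f_{1,0}$ of~\cite{LPSS}. Our matrices also reproduce their $f_{1,1}$, their $F_2$, $|F_3|$ and $F_4$ at $\cos\theta=0$, and their $F_1$ and $F_4$ at all angles for $\alpha\to0$. For the octet amplitudes, $B_K^{(0)}$ becomes invariant under rotations about the beam at $\kappa=0$, as it must. This requires a cancellation among the entries of $\Gamma_3$.

The sign and normalization of Eq.~\eqref{one} can be tested on $gg\to\eta_cg$. There $\beta_T=0$, and $O_{12}:O_{21}=(p_a\cdot k_1)^{-1}:(p_a\cdot k_2)^{-1}$ with a common numerator which is stationary under the boost. Thus $\rho_K=1$, and we predict $-\pi q_T/M_\Q$. In the exact cross-section~\cite{GTW}, the only factor with a final-state pole is
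\begin{equation}
\left[\frac{\hat s\hat t+\hat t\hat u+\hat u\hat s}{\hat s(\hat s-M_\Q^2)}\right]^2=1-\frac{q_T}{M_\Q\cosh y}+\dots
\end{equation}
The second term integrates to $-\pi q_T/M_\Q$, in agreement.

\section{The TM spectrum and the azimuthal asymmetries}

\subsection{$J/\psi$-pair production}

Write the azimuthal average of Eq.~\eqref{TMD} as $\sigma_B\,\alpha_sC_A\,\ell/(\pi^2q_T^2)$. This defines $\ell$ for any set of evolved TMDs. At fixed order, $\ell=\ln(M^2/q_T^2)+\mathcal O(1)$. The matched spectrum is obtained by $\ell\to\ell+C_0q_T/M$, and the matched asymmetries are
\begin{equation}
2\langle\cos n\phi\rangle=\frac{2\ell\,\langle\cos n\phi\rangle_{\rm TMD}+C_n\,q_T/M}{\ell+C_0\,q_T/M}.\label{matched}
\end{equation}
As with any fixed-order $Y$-term, this should be used where $q_T$ is perturbative and above the Sudakov peak.

To obtain the $C_n$, note that $D=|1-te^{2i\phi}|/(1+t)$ with $t=(\sqrt Z-\alpha)/(\sqrt Z+\alpha)$. The binomial series then gives
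\begin{align}
C_{2j}=-\frac{4\pi(2-\delta_{j0})\,t^j}{\sqrt Z\,j!}\Big[&\frac{\rho\,(-\frac12)_j}{1+t}\,{}_2F_1\big(-\tfrac12,j-\tfrac12;j+1;t^2\big)\nonumber\\
&+\rho'\,(\tfrac12)_j\,(1+t)\,{}_2F_1\big(\tfrac12,j+\tfrac12;j+1;t^2\big)\Big].\label{Cn}
\end{align}
Two cases are especially simple. For central production, $\cos\theta=0$, and any mass,
\begin{equation}
\rho=\frac{256-1664\alpha^2+1003\alpha^4+276\alpha^6-54\alpha^8}{4f},\qquad
\rho'=-\frac{\alpha^4(179-11\alpha^2)}{2f}.\label{central}
\end{equation}
For $\alpha\to0$ and any angle, $\rho'$ drops out and $D\to|\sin\phi|$. With $u=\cos^2\theta$,
\begin{equation}
\rho=\frac{4+21u+180u^2}{16+90u+243u^2},\qquad C_0=-\frac{8\rho}{\sin\theta},\qquad C_{n\ge2}=\frac{16\rho}{(n^2-1)\sin\theta}.\label{high}
\end{equation}

\begin{table}[ht]
\centering
\begin{tabular}{c|cc|cccc}
$\alpha$&$M_{\psi\psi}$ (GeV)&$M_{\Upsilon\Upsilon}$ (GeV)&$C_0$&$C_2$&$C_4$&$C_6$\\\hline
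0&$\infty$&$\infty$&$-2$&$4/3$&$4/15$&$4/35$\\
0.2&31&95&$-1.45$&0.83&0.13&0.044\\
0.3&21&63&$-0.79$&0.43&0.064&0.019\\
0.4&15&47&0.01&0.10&0.023&0.008\\
0.5&12&38&0.84&$-0.11$&0.006&0.003\\
0.6&10&32&1.59&$-0.18$&0.002&0.002\\
0.8&7.7&24&2.45&$-0.09$&0.003&0.000\\
1&6.2&19&$519\pi/787$&0&0&0
\end{tabular}
\caption{Values of Eq.~\eqref{Cn} at $\cos\theta=0$, with $\rho$ and $\rho'$ from Eq.~\eqref{central}.}
\label{tab}
\end{table}

Table~\ref{tab} lists the coefficients for central production. Their size can be judged without a TMD model by integrating the linear term up to $q_T=q_{\max}$. Relative to $\sigma_B$, the $n$th harmonic receives
\begin{equation}
\frac{2\alpha_sC_A}{\pi}\,C_n\,\frac{q_{\max}}M\simeq0.095\,C_n\qquad\text{for }\alpha_s=0.2,\ q_{\max}=M/4 .\label{size}
\end{equation}
The percentages below refer to this quantity.

The $\cos2\phi$ term is about 4\% at $M=21$~GeV and 8\% at $M=31$~GeV. It is thus of the size that~\cite{Scarpa} attributes to polarized gluons in the most favorable kinematics. At large mass it dominates, because $F_3/F_1=\mathcal O(\alpha^2)$ while $C_2$ stays finite. More precisely, the first-order TMD term which competes with $C_2q_T/M$ has magnitude $|F_3/F_1|(I_1+I_2)$, where
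\begin{equation}
I_i=\frac1{g(x_i)}\int_{x_i}^1\frac{\dd x}{x}\Big(\frac x{x_i}-1\Big)g(x)
\end{equation}
up to a quark contribution. For small $\alpha$ and $\cos\theta$, $|F_3/F_1|\simeq\frac{99}8\alpha^2\cos^2\theta$. As an illustration, take $g\propto x^{-1.4}$, $M=31$~GeV and $|\cos\theta|<0.25$. The TMD term is then roughly 0.04, against 0.2 for the linear term at $q_T=M/4$. A $\cos2\phi$ signal in this region cannot be assigned to $h_1^{\perp g}$ alone.

The $\cos4\phi$ term is much smaller, about 0.6\% and 1.3\% at the same masses. This supports the use of that asymmetry to measure $h_1^{\perp g}$. The correction is positive, like the TMD term at central angles, so the leading part of $Y$ does not push the asymmetry toward zero.

The $\cos6\phi$ term has no counterpart in Eq.~\eqref{TMD} at any order in $\alpha_s$. It therefore tests the correction directly, and it can be used to remove it. The combination
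\begin{equation}
\langle\cos4\phi\rangle-\frac{C_4}{C_6}\langle\cos6\phi\rangle
\end{equation}
has the same leading-power value as $\langle\cos4\phi\rangle$ and no linear term in its numerator at this order. At large mass $C_4/C_6\to7/3$ for every $\theta$.

Near threshold, where most LHCb events lie, the linear term is nearly isotropic but large. At threshold $C_0=519\pi/787\simeq2.07$, and at $M=7.7$~GeV Eq.~\eqref{size} gives about 23\%. It falls like $1/q_T$, more slowly than the TMD term, so it does not cancel in a normalized spectrum. It should be taken into account in fits such as~\cite{NNLL}, which extend to $q_T=M/2$.

\subsection{$\Upsilon$-pair production}

The coefficients depend on the masses only through $\alpha$, so the same formulas apply to $\Upsilon$ pairs. The masses studied in~\cite{Scarpa}, 30 to 50~GeV, include the zero of $C_2$ and the region where $C_4$ is smallest. For the table entries between 32 and 47~GeV, Eq.~\eqref{size} stays below 2\% for $\cos2\phi$ and below 0.3\% for $\cos4\phi$. Central $\Upsilon$ pairs are in this respect a cleaner probe of $h_1^{\perp g}$ than $J/\psi$ pairs of the same invariant mass.

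\section{Conclusions}

We have extended the TMD prediction for quarkonium pairs by one power of $q_T/M$. Equations~\eqref{main}--\eqref{rho}, with the amplitudes~\eqref{J2} and~\eqref{J0}, give the complete linear term of the $\alpha_s^5$ cross-section for all even harmonics, masses and polar angles. The term contains no new nonperturbative input and can be added to existing evolved predictions through Eq.~\eqref{matched}. It is important for the spectrum near threshold and for $\cos2\phi$ at large mass, and it is small for $\cos4\phi$ at central angles.

The calculation has limits. We have not resummed the Sudakov logarithms which accompany the linear term at higher orders, and they may change its size appreciably. We have not computed the terms of order $q_T^2/M^2$, which can compete near $q_T=M/2$. Relativistic corrections and fiducial cuts are also left out. The percentages above therefore measure the size of the first correction and are not precision predictions.

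\appendix
\section{Derivation of the hard amplitudes}\label{app}

\paragraph{Kinematics.} We set $M=4$, so that the quark mass is $\alpha$. Line A joins the quark $a\in\Q_1$ to the antiquark $\ab\in\Q_2$. Line B joins the quark $b\in\Q_2$ to the antiquark $\bb\in\Q_1$. The two lines exchange one gluon, labelled $g$. Diagrams in which a line closes on a single pair vanish by color or charge conjugation, or have the color structure $d^{c_1c_2e}$, which does not interfere.

After a relative boost of rapidity $\eta$, the components $(p^+,p^-,p^x)$ are
\begin{equation}
a=\big(w_+(1+\eta),\,w_-(1-\eta),\,\kappa\big),\qquad \bb=a\big|_{\eta\to-\eta},\qquad \ab=b=(w_-,w_+,-\kappa).
\end{equation}
We work to first order in $\eta$ and divide all denominators by 4. A leg $i$ has denominator $-p_i^-$ after absorbing gluon 1, $-p_i^+$ after absorbing gluon 2, and $4-p_i^+-p_i^-$ after absorbing both. The exchanged gluon has denominator $1+\eta w$, $1-\eta w$ or $-(1\mp\eta)$ when its momentum is $a+\ab$, $b+\bb$ or $a+\ab-k_{1,2}$, respectively.

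\paragraph{Rules.} We treat the incoming gluons as a background field, use the background Feynman gauge for the exchanged gluon~\cite{AGS}, and write the Dirac equation in second-order form~\cite{Morgan}. All propagators are then scalar. In terms of massive two-component spinors~\cite{AHH}, the product of the two quark currents is
\begin{equation}
\langle ab\rangle[\ab\bb]+\langle\ab\bb\rangle[ab]+\langle a\bb\rangle[\ab b]+\langle\ab b\rangle[a\bb]\equiv V+V'+T+T',
\end{equation}
where both brackets are $2\times2$ determinants.

For circular polarizations, the vertex $2\epsilon_j\cdot p+(k_j\!\cdot\!\gamma)(\epsilon_j\!\cdot\!\gamma)$ equals $\sqrt2\,o_i$ on leg $i$, with $o_i=p_i^x+n_j^{\,i}$. The operator $n_1^{\,i}=-4\sigma_+$ acts on the angle spinor of that leg, where $\sigma_\pm=(\sigma_1\pm i\sigma_2)/2$. The operator $n_2^{\,i}=-4\sigma_-$ acts on the square spinor if $J_z=2$ and on the angle spinor if $J_z=0$. Dropping the $\sqrt2$, the vertex is $o_i$ on a quark leg and $-o_i$ on an antiquark leg. On the exchanged gluon it is $o_a+o_{\ab}$ on the $\Q_1$ side and the opposite on the $\Q_2$ side. On each leg the outer vertex acts first.

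For $J_z=0$ only, the seagull term and the second-order background $(\epsilon_1\cdot\epsilon_2)(k_1-k_2)/M^2$ add the two-gluon vertex
\begin{equation}
2\pm\big[\tfrac12(p_i^+-p_i^-)-4\sigma_3\big],\label{contact}
\end{equation}
with $\sigma_3$ acting on angle spinors. The upper sign applies when gluon 1 is the outer one. On the exchanged gluon, $p_i\to a+\ab$, $\sigma_3$ acts on line A, and ``outer'' means nearer to line A.

\paragraph{Color sums.} The Fierz identity for the exchanged gluon gives $O_{12}=NP_{12}-Q_{12}/N$, up to a common factor. $P_{12}$ sums the six placements of gluon 1 before gluon 2 along the path $(a,g,\bb)$. $Q_{12}$ sums the ten such placements along $(a,\ab,b,\bb)$. $O_0$ sums both orders along $(\ab,g,b)$. With vertices $v_i$ for gluon 1 and $v_i'$ for gluon 2, we have for example
\begin{align}
P_{12}={}&-v_av_a'\frac{1+\eta(1+2w)}{2w_-}+v_av_g'\frac{1+\eta(2+w)}{w_-}-v_av_{\bb}'\frac{1+3\eta}Z-v_gv_g'(1+\eta)\nonumber\\
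&+v_gv_{\bb}'\frac{1+\eta(2-w)}{w_+}-v_{\bb}v_{\bb}'\frac{1+\eta(1-2w)}{2w_+}.
\end{align}
Momentum conservation and Lorentz invariance give $\sum_io_i=0$. Every array $(v_a,v_{\ab},v_b,v_{\bb};v_g)$ is therefore a combination of
\begin{equation}
\ps=(1,1,-1,-1;0),\qquad\ph=(1,-1,-1,1;2),\qquad\pj=(1,1,1,1;0).
\end{equation}
Let $\mathcal A$ be the singlet sum at $\eta=0$, and write $O_{12}-O_{21}=\mathcal O_0+\eta\,\mathcal O_1$. Adding the diagrams gives
\begin{equation}
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccc}
(v,v')&\mathcal A&\mathcal O_0&\mathcal O_1\\\hline
(\ps,\ps)&-\frac{8(1+w^2)}{NZ^2}&0&4N-\frac6N-\frac{4(3+5w^2)}{NZ^2}\\
(\ph,\ph)&\frac{8(N+1/N)}Z-16N&0&\frac{12Nw^2}Z+\frac{6(1+w^2)}{NZ}\\
(\pj,\pj)&-\frac{8(N-1/N)}Z&0&-\frac{4N(2+w^2)}Z+\frac{14+6w^2}{NZ}\\
(\pj,\ph)&\frac{8Nw}Z&0&\frac{12Nw}Z+\frac{6-4w+2w^2}{NZ}\\
(\ps,\ph)&0&\frac{2N}{w_-}+\frac4{Nw_+^2}&0\\
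(\ps,\pj)&0&-\frac{2N}{w_-}+\frac4N\big(\frac1{w_-}+\frac1{w_+^2}\big)&0
\end{array}\label{sums}
\end{equation}
Exchanging $v$ and $v'$ amounts to $w\to-w$ and a change of sign of $\mathcal O_0$. The arrays which occur are
\begin{equation}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
&v-\kappa\ps&v'-\kappa\ps\ \ (J_z=2)&v'-\kappa\ps\ \ (J_z=0)\\\hline
V&n_1^a(\ps+\ph)/2&n_2^{\bb}(\ps-\ph)/2&n_2^a(\ps+\ph)/2\\
T&n_1^a(\pj+\ph)/2&n_2^b(\pj-\ph)/2&n_2^a(\pj+\ph)/2\\
T'&n_1^b(\pj-\ph)/2&n_2^a(\pj+\ph)/2&n_2^b(\pj-\ph)/2
\end{array}\label{arrays}
\end{equation}
By charge conjugation, $V'$ contributes the same as $V$. For $J_z=0$, $T$ drops out because $[\ab b]=0$ in the triplet state.

For $J_z=0$ the two spin operators act on the same spinor, with $n_1n_2=8(1+\sigma_3)$ and $n_2n_1=8(1-\sigma_3)$. We use Eq.~\eqref{sums} with $n_1n_2\to8$. The remaining terms, together with Eq.~\eqref{contact}, add the following operators on the angle spinor of line A. For $V$,
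\begin{align}
\Delta\mathcal A&=16N-\frac8N-\frac{16w}{Z}\Big(N-\frac{1+w^2}{NZ}\Big)\sigma_3,\qquad
\Delta\mathcal O_0=-\frac{4(1+w^2)}Z\Big(N-\frac4{NZ}\Big)\sigma_3,\nonumber\\
\Delta\mathcal O_1&=4N(1+w^2)-\frac{2+6w^2}N+\Big[-8Nw\Big(1+\frac3Z\Big)+\frac{4w}N\Big(3-\frac8Z+\frac{16}{Z^2}\Big)\Big]\sigma_3 .\label{extra}
\end{align}
For $T'$ only $\Delta\mathcal O_0=8(N-1/N)\sigma_3$ is needed, since $[a\bb]$ vanishes before the variation.

\paragraph{Spin projection.} A momentum in the scattering plane is the symmetric matrix $p=\lambda\lambda^T$ with entries $p^{11}=p^+$, $p^{12}=p^x$ and $p^{22}=p^-$. The columns of $\lambda$ are the angle spinors, and those of $\lambda\varepsilon^T$ are the square spinors, with $\varepsilon=i\sigma_2$. Triplet states are symmetric in the column indices. Let $X^{ik}$ be the product of the angle spinor of $a$ and the square spinor of $\bb$, and $S^{ik}$ the product of their angle spinors. In the basis $(z,L,\perp)$,
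\begin{gather}
X^{11}=\frac{w_+}{\sqrt Z}(\alpha,\kappa,0),\quad X^{22}=\frac{w_-}{\sqrt Z}(-\alpha,\kappa,0),\quad X^{12}=(0,\sqrt Z,\alpha),\quad X^{21}=\xi,\nonumber\\
S^{11}=w_+\Big(\frac{-\kappa}{\sqrt Z},\frac\alpha{\sqrt Z},1\Big),\quad S^{12}=S^{21}=(-\sqrt Z,0,\kappa),\quad S^{22}=w_-\tau_- .
\end{gather}
The product $\tilde S$ of the square spinors equals $S$ with the $z$ and $L$ entries reversed in sign. For $\Q_2$ one replaces $w\to-w$ and $\kappa\to-\kappa$.

The generators act on both kinds of spinors as $K=\sigma_3/2$ and $G=p\,\varepsilon/(2\alpha)$. Applying them with opposite signs to $a$ and $\bb$ gives
\begin{align}
K:&\quad\delta X^{12}=X^{12},\quad\delta X^{21}=-X^{21},\quad\delta X^{11}=\delta X^{22}=0,\quad\delta\langle a\bb\rangle=2S^{12},\quad\delta[a\bb]=2\tilde S^{12},\nonumber\\
G:&\quad\delta X^{ik}=-p^{ik}e_\perp,\quad\delta\langle a\bb\rangle=\delta[a\bb]=2\alpha\,e_\perp .
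\end{align}
The symmetric parts of $S$ and $\tilde S$ do not change.

The amplitudes now follow by inserting the arrays~\eqref{arrays} into the sums~\eqref{sums} and~\eqref{extra}. $A$ is $\mathcal A$ acting on the unvaried bilinears. $B_K$ is $\mathcal O_1$ acting on the unvaried bilinears plus $\mathcal O_0$ acting on their $K$ variation. $B_G$ is $\mathcal O_0$ acting on the $G$ variation. For instance, the $J_z=2$ Born amplitude is
\begin{equation}
4\alpha^2\mathcal A(\ps,\ps)\,\Gamma-8\mathcal A(\ph,\ph)\,\xi\otimes\xi+64Nw\sum_\pm(\pm w_\pm)\,\tau_\pm\otimes\tau_\pm .
\end{equation}
Setting $N=3$ and dividing all amplitudes by $32/3$ gives Eqs.~\eqref{J2} and~\eqref{J0}.

\begin{thebibliography}{99}
\bibitem{MR} P.~J. Mulders, J. Rodrigues, Phys. Rev. D 63 (2001) 094021.
\bibitem{LPSS} J.-P. Lansberg, C. Pisano, F. Scarpa, M. Schlegel, Phys. Lett. B 784 (2018) 217, arXiv:1710.01684.
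\bibitem{Scarpa} F. Scarpa, D. Boer, M.~G. Echevarria, J.-P. Lansberg, C. Pisano, M. Schlegel, Eur. Phys. J. C 80 (2020) 87, arXiv:1909.05769.
\bibitem{NLL} \emph{$J/\psi$-pair production at NLL in TMD factorisation at the LHC}, arXiv:2403.00640.
\bibitem{LHCb} LHCb Collaboration, JHEP 03 (2024) 088, arXiv:2311.14085.
\bibitem{NNLL} D. Boer, J. Bor, A. Colpani Serri, M.~G. Echevarria, J.-P. Lansberg, S.~F. Romera, P. Taels, arXiv:2609.01000.
\bibitem{NLO} J.-P. Lansberg, H.-S. Shao, Phys. Rev. Lett. 111 (2013) 122001; L.-P. Sun, H. Han, K.-T. Chao, Phys. Rev. D 94 (2016) 074033.
\bibitem{Ebert} M.~A. Ebert, I. Moult, I.~W. Stewart, F.~J. Tackmann, G. Vita, H.~X. Zhu, JHEP 04 (2019) 123, arXiv:1812.08189.
\bibitem{COR} L. Cieri, C. Oleari, M. Rocco, arXiv:1906.09044.
\bibitem{CGS} S. Catani, M. Grazzini, H. Sargsyan, arXiv:1703.08468.
\bibitem{Hatta} Y. Hatta, B.-W. Xiao, F. Yuan, J. Zhou, arXiv:2106.05307.
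\bibitem{BGT} L. Buonocore, M. Grazzini, F. Tramontano, Eur. Phys. J. C 80 (2020) 254.
\bibitem{CFH} M. Copeland, S. Fleming, R. Hodges, \emph{The role of the soft scale for $J/\psi$ production in the transverse momentum dependent framework} (2025).
\bibitem{CV} M. Copeland, I. Vitev, arXiv:2605.30441.
\bibitem{CSS} J.~C. Collins, D.~E. Soper, G. Sterman, Nucl. Phys. B 250 (1985) 199.
\bibitem{CG} S. Catani, M. Grazzini, Nucl. Phys. B 845 (2011) 297.
\bibitem{LBK} F.~E. Low, Phys. Rev. 110 (1958) 974; T.~H. Burnett, N.~M. Kroll, Phys. Rev. Lett. 20 (1968) 86.
\bibitem{soft} E. Casali, arXiv:1404.5551; for massive quarks see also \emph{Subleading effects in soft-gluon emission at one-loop in massive QCD}, arXiv:2510.21655.
\bibitem{Qiao} C.-F. Qiao, L.-P. Sun, P. Sun, J. Phys. G 37 (2010) 075019.
\bibitem{GTW} R. Gastmans, W. Troost, T.~T. Wu, Nucl. Phys. B 291 (1987) 731.
\bibitem{AGS} L.~F. Abbott, M.~T. Grisaru, R.~K. Schaefer, Nucl. Phys. B 229 (1983) 372.
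\bibitem{Morgan} A.~G. Morgan, Phys. Lett. B 351 (1995) 249.
\bibitem{AHH} N. Arkani-Hamed, T.-C. Huang, Y.-t. Huang, arXiv:1709.04891.
\end{thebibliography}

\end{document}
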